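\documentclass[12pt]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\D}{\mathscr{D}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title[Quasi-Hodge Metrics and Fillings]{Quasi-Hodge Metrics, Log Terminal Fillings and Canonical Fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and Statement}

All varieties in this paper are complex. Let $\X^\times\to\Delta^\times$ be a smooth family of projective $n$-folds which extends to a projective family over the disk. A {\it filling} is a flat projective extension $\X\to\Delta$ of some finite base change of it. We call a filling {\it log terminal}, {\it canonical} or {\it Gorenstein canonical} if $K_\X$ is $\mathbb{Q}$-Cartier and $\X_0$ is a normal variety with such singularities. The question is how to recognize from the punctured family that such a filling exists.

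C.-L.\ Wang \cite{wang} approached it through the quasi-Hodge metric $g_H$, the possibly degenerate metric on $\Delta^\times$ given by the first Chern form of the Hodge bundle $H^{n,0}$. It is called incomplete if $0$ is at finite distance. His main theorem \cite[Theorem 1.1]{wang} says that, for a semi-stable model with central fiber $\bigcup X_i$,
\begin{equation}\label{wang}
g_H\text{ is incomplete}\iff p_g(\X_t)=\sum\nolimits_i p_g(X_i),
\end{equation}
and that this holds when there is a Gorenstein canonical filling. Curves of compact type show that the last statement has no converse. For fibers with semi-ample canonical bundle, Wang therefore introduced the metric $g_m$, which is $g_H$ for the $m$-cyclic cover along a smooth divisor $\D\in|mK|$. He conjectured that incompleteness of $g_m$ for suitable $m$ is equivalent to the existence of a canonical filling, and suggested that $m$ can be bounded in terms of $n$. He proved this for curves and, assuming the minimal model conjecture, for Calabi-Yau manifolds.

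The Calabi-Yau case was made unconditional by Tosatti \cite{tosatti} and Takayama \cite{tak1}. Its Hodge theoretic part was extended to several parameters by Lee \cite{lee} and Monnee \cite{monnee}. For minimal varieties, Takayama \cite{tak2} characterized canonical fillings by the pluri-genera equalities proposed in \cite[Remark 3.2]{wang}. To our knowledge the conjecture on $g_m$ has remained open, even for surfaces of general type. We show that it is false when $\D$ is chosen in the most obvious way, and that it becomes true with a better choice. {\it From now on $K_{\X_t}$ is semi-ample for $t\ne0$.}

Some rule for choosing $\D$ is necessary (see \S7). Make a preliminary base change as in \S2. Consider relative $k$-canonical forms $\eta$ which are holomorphic on $\X^\times$ and meromorphic over $t=0$, and prime divisors $P$ over $t=0$ on all bimeromorphic models. We define two $\mathbb{C}\{t\}$-modules:
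\begin{itemize}
\item $E_k$ consists of those $\eta$ for which $\eta\wedge(dt/t)^k$ has a pole of order at most $k$ along every $P$;
\item $E'_k\subset E_k$ consists of those for which, moreover, there is no pole along any $P$ with $\ord_Pt\ge2$.
\end{itemize}
Neither refers to a particular filling. A submodule $V\subset E_m$ is {\it admissible} if it generates $mK$ on $\X^\times$. In this case $g(V)$ denotes Wang's metric $g_m$ for $\D=\dv\sigma$, where $\sigma\in V$ is {\it general}. This means that our statements hold for every $\sigma$ whose class lies in a suitable dense Zariski open subset of $V/tV$. Products of modules are taken in the canonical ring.

The obvious choice is $V=E_m$. It is the one made for curves in \cite[\S4]{wang}.

\begin{theorem}\label{lt}
For every sufficiently divisible $m$, the metric $g(E_m)$ is incomplete if and only if there is a log terminal filling.
\end{theorem}

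Any $m$ such that $mK$ is free on a relative minimal model will do. For curves of genus $\ge2$ this allows any single $m\ge2$. In higher dimensions, even all values of $m$ together do not detect canonical singularities.

\begin{theorem}\label{counter}
For each $n\ge2$ there is a family of $n$-folds with ample canonical bundle such that $g(E_m)$ is defined and incomplete for every $m\ge1$, but which has no canonical filling.
\end{theorem}

The modules $E'_k$, which are modeled on the pluri-genera equalities, repair this in every Kodaira dimension.

\begin{theorem}\label{can}
Assume that $h^0(jK_{\X_t})\ne0$ for all large $j$; for instance $p_g(\X_t)\ne0$, or $\X_t$ is of general type. Let $k$ be sufficiently divisible. Then there is a canonical filling if and only if $g\big((E_k)^p(E'_k)^q\big)$ is incomplete for all $p\ge1$ and $q\ge0$.
\end{theorem}

The assumption cannot be omitted, however $\D$ is chosen (Remark \ref{enriques}). For fibers of general type, one explicit metric suffices.

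\begin{theorem}\label{gt}
Let $\X_t$ be of general type and let $a\ge1$ be such that $aK_{\X_t}$ is free for $t\ne0$. Put $b=(n+1)a+1$ and $k=2ab$.
\begin{itemize}
\item[(1)] $g\big((E_aE_k)^{n+1}\big)$ is incomplete if and only if there is a log terminal filling $\X$ with $aK_\X$ free.
\item[(2)] $g\big((E_aE_kE'_k)^{n+1}\big)$ is incomplete if and only if there is a canonical filling $\X$ with $aK_\X$ free.
\item[(3)] $g\big((E_aE_b)^{n+1}\big)$ is incomplete if and only if there is a Gorenstein canonical filling $\X$ with $aK_\X$ free.
\end{itemize}
\end{theorem}

This yields a converse to the last part of Wang's main theorem, with $m$ depending only on the dimension.

\begin{corollary}\label{uniform}
Put $a=\binom{n+1}{2}+2$ and $b=(n+1)a+1$. If $\X_t$ is of general type, then $g_m=g\big((E_aE_b)^{n+1}\big)$, with $m=(n+1)(a+b)$, is defined. It is incomplete if and only if there is a Gorenstein canonical filling with nef canonical divisor. For $n\le3$, it is incomplete if and only if there is a canonical filling.
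\end{corollary}

Thus $m=63$ works for surfaces and $m=164$ for threefolds. For canonical fillings in dimension $\ge4$ our $m$ still depends on the family; see \S7.

In \S2 we restate \eqref{wang} in terms of weights of forms. Theorems \ref{lt} to \ref{gt} are then proved in \S3 to \S6 respectively.

\section{Weights and the Metric $g_H$}

We work with germs along $t=0$, identify $K_{\X/\Delta}$ with $K_\X$, and use the terminology of \cite{km}. {\it Free} means Cartier and generated by global sections. A {\it model} is a normal filling. All models are taken bimeromorphic to base changes of the given extension.

A model $\X$ is {\it lc} if $K_\X$ is $\mathbb{Q}$-Cartier and $(\X,\X_0)$ is log canonical. It is {\it minimal} if in addition $K_\X$ is semi-ample. The central fiber is then reduced, and base change preserves both properties as well as the central fiber. By Koll\'ar, Nicaise and Xu \cite{knx}, a family over the punctured disk with semi-ample canonical bundle has a minimal model after a finite base change. After a further base change, this model is dominated by a semi-stable one \cite{kkms}. The preliminary base change in \S1 is any one over which both exist. We fix such a minimal model $\X$.

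A {\it vertical divisor} $P$ is a prime divisor over $t=0$ on a normal projective family bimeromorphic to $\X$, regarded as a valuation. Put $\nu_P=\ord_Pt$. For a meromorphic relative $k$-canonical form $\eta$, put
$$
w_P(\eta)=\ord_P\big(\eta\wedge(dt/t)^k\big)+k .
$$
Up to normalization this is the weight function of Kontsevich-Soibelman and Musta\c{t}\u{a}-Nicaise \cite{mn}. It is integral and additive under products. The module $E_k$ is defined by $w_P\ge0$ for all $P$, and $E'_k$ by the extra conditions $w_P\ge k$ when $\nu_P\ge2$. We write $w_P(V)=\min_{\eta\in V}w_P(\eta)$.

Let $\Z\to\Delta$ be normal, projective and bimeromorphic to $\X$, with $\Z_0$ reduced and $K_\Z$ $\mathbb{Q}$-Cartier. If $A_P(\Z)$ is the log discrepancy of $P$ for the pair $(\Z,\Z_0)$, then by definition
\begin{equation}\label{weight}
w_P(\eta)=kA_P(\Z)+\ord_P(\dv_\Z\eta).
\end{equation}
We abbreviate $A_P(\X)$ to $A_P$. Let $\rho$ be a generically finite map of families, possibly including a base change. Each vertical divisor $P'$ upstairs lies over a vertical divisor $P$, with some ramification index $e$, and over each $P$ lie finitely many $P'$, at least one. The logarithmic ramification formula (see the proof of \cite[5.20]{km}) gives
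\begin{equation}\label{pull}
w_{P'}(\rho^*\eta)=e\,w_P(\eta).
\end{equation}
Log discrepancies of pairs related by pull-back scale in the same way.

\begin{lemma}\label{lattice}
Let $\X'$ be an lc model over the same base as $\X$.
\begin{itemize}
\item[(1)] $E_k=H^0(\X',kK_{\X'})$. In particular $E_k$ commutes with base change.
\item[(2)] A non-zero submodule $V\subset E_k$ satisfies $w_P(V)\ge kA_P$. Equality holds for all $P$ if and only if $kK_\X$ is free and generated by $V$.
\item[(3)] $A_P\ge A_P(\X')$, with equality if $\X'$ is minimal.
\end{itemize}
\end{lemma}

\begin{proof}
We have $A_P(\X')\ge0$, with equality for the components of $\X'_0$. So \eqref{weight} gives (1) and the inequality in (2). Equality at $P$ means that for some $\eta\in V$ the effective $\mathbb{Q}$-Cartier divisor $\dv_\X\eta$ does not contain the center of $P$. Every point of $\X_0$ is such a center, so (2) follows. For (3), choose $k$ with $kK_\X$ free. Then $kA_P=w_P(E_k)\ge kA_P(\X')$.
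\end{proof}

In particular, freeness of $kK_\X$ depends neither on the minimal model nor on the base.

\begin{lemma}\label{fill}
The following are equivalent:
\begin{itemize}
\item[(1)] there is a log terminal (resp.\ canonical) filling;
\item[(2)] $\X_0$ is log terminal (resp.\ canonical);
\item[(3)] $\X_0$ is irreducible and $A_P>0$ (resp.\ $A_P\ge1$) for all $P\ne\X_0$.
\end{itemize}
\end{lemma}

\begin{proof}
The equivalence of (2) and (3) holds for any model with reduced central fiber and $\mathbb{Q}$-Cartier canonical divisor. In the log terminal case it is inversion of adjunction \cite[5.50, 5.51]{km}. In the canonical case (3) implies (2) by adjunction. The converse is Kawamata's theorem that, if $\X_0$ is canonical, then $K_\X$ is $\mathbb{Q}$-Cartier and $(\X,\X_0)$ is a canonical pair (\cite{kawamata}; see \cite[VI.5]{nakayama} for analytic spaces).

Clearly (2) implies (1). Given a filling $\X'$ as in (1), pass to a common base. Then $\X'$ satisfies (3), and $A_P\ge A_P(\X')$. Components of $\X_0$ have $A_P=0$, so the only one is the divisor $\X'_0$. Hence $\X$ satisfies (3), and therefore (2).
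\end{proof}

Weights and the module $E_1$ make sense for any degeneration.

\begin{lemma}\label{crit}
Let $\Y\to\Delta$ be a semi-stable degeneration with $p_g(\Y_t)\ne0$. Then $g_H$ is incomplete if and only if, for each $\theta\in E_1(\Y)$, only finitely many $P$ satisfy $w_P(\theta)=0$.
\end{lemma}

\begin{proof}
We have $E_1(\Y)=H^0(\Y,K_\Y)$. This maps onto $H^0(\Y_0,\omega_{\Y_0})$, which has dimension $p_g(\Y_t)$ \cite[2.11]{steenbrink}. The sections of $\omega_{\Y_0}$ vanishing on the double locus form the subspace $\bigoplus_iH^0(Y_i,K_{Y_i})$. By \eqref{wang}, $g_H$ is incomplete exactly when every $\theta$ vanishes on the double locus.

By \eqref{weight}, $w_P(\theta)=0$ if and only if $A_P(\Y)=0$ and the center of $P$, which is then a stratum of $\Y_0$, is not contained in $\dv\theta$. If $\theta$ vanishes on the double locus, such a $P$ is a component of $\Y_0$. If $\theta$ does not vanish on some component of the double locus, then all the weighted blow-ups along that component have weight zero.
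\end{proof}

If the fibers are disconnected, we apply the lemma to each component after a base change.

\section{The Metrics $g_m$ and Log Terminal Fillings}

Let $V\subset E_m$ be admissible. Resolve the map defined by $V$ and apply semi-stable reduction. After a base change we get a semi-stable model $\mu:\W\to\X$ on which
$$
mK_\W=M+F,
$$
where $F\ge0$ is supported on $\W_0=\sum W_j$ and $M$ is generated by $V$. We call $\W$ {\it adapted} to $V$, with fixed part $F$. Here and below, submodules are carried along a base change by extension of scalars. We also put
$$
\Gamma=K_\W-\mu^*K_\X=\sum\nolimits_jA_{W_j}W_j\ge0 .
$$

For $\sigma\in V$ write $\dv_\W\sigma=D+F$. The space $V/tV$ generates $M|_{\W_0}$. By Bertini's theorem on each stratum, for general $\sigma$ the divisor $D$ is smooth, contains no stratum, and $D+\W_0$ has simple normal crossings. In particular $D$ is smooth over $\Delta^\times$. The metric $g(V)$ is $g_H$ for the cover
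$$
\Y^\times=\{y\in K_{\X^\times/\Delta^\times}\mid y^m=\sigma\}.
$$
Multiplying $V$ by a power of $t$ does not change it. The next lemma is our source of necessary conditions for incompleteness.

\begin{lemma}\label{test}
Assume that $g(V)$ is incomplete. Let $0\le i<m$, and let $\eta\ne0$ be an $(i+1)$-canonical form such that $G=\dv_\W\eta-\frac imF$ is effective.
\begin{itemize}
\item[(1)] The support of $G$ contains the double locus of $\W_0$.
\item[(2)] Suppose that $G=H+\Gamma'$, where $H\ge0$ contains no stratum, $\Gamma'\ge0$ is $\mu$-exceptional, and $\Gamma'-K_\W$ is $\mu$-nef. Then exactly one component of $\W_0$ is not in the support of $\Gamma'$.
\end{itemize}
\end{lemma}

\begin{proof}
The $n$-form $\theta=\eta/y^i$ is holomorphic on $\Y^\times$. Indeed, near $D$ we may write $\sigma=z_1(dz)^m$ and $y=u\,dz$ with $u^m=z_1$, and $dz$ vanishes to order $m-1$ along $u=0$. Pass to a base over which $\Y^\times$ has a semi-stable model. For $P'$ over $P$, \eqref{weight} and \eqref{pull} give
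$$
\frac1e\,w_{P'}(\theta)=w_P(\eta)-\frac imw_P(\sigma)
=\Big(A_P(\W)-\frac im\ord_PD\Big)+\ord_PG .
$$
This is non-negative since $(\W,\W_0+D)$ is log canonical. So $\theta\in E_1(\Y)$. If a component of the double locus were not in the support of $G$, the expression would vanish for all weighted blow-ups along it. This contradicts Lemma \ref{crit} and proves (1).

For (2) we use the connectedness theorem \cite[5.48]{km}: if $B$ is a simple normal crossing $\mathbb{Q}$-divisor with $\mu_*B\ge0$ and $-(K_\W+B)$ is $\mu$-nef, then the part of $B$ with coefficients $\ge1$ is connected near each fiber of $\mu$. Take $B=\W_0-\Gamma'$. The union of the components not in $\Gamma'$ then maps onto $\X_0$ with connected fibers, so it is connected. By (1), no two of these components meet.
\end{proof}

The opposite direction rests on the known fact that log terminal degenerations satisfy \eqref{wang}; compare \cite[\S9]{kl} and \cite[Proposition 1.3]{wang}.

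\begin{lemma}\label{suff}
Let $\D=\dv_\X\sigma$. If $\D$ has no vertical component and $(\X,\X_0+\frac{m-1}m\D)$ is plt, then $g(V)$ is incomplete.
\end{lemma}

\begin{proof}
Make a base change over which $\Y^\times$ has a semi-stable model, and let $\rho:\Y\to\X$ be the normalization of $\X$ in the resulting family. The cyclic cover is \'etale over the generic point of $\X_0$, so $\Y_0$ is reduced. The ramification formula reads
$$
K_\Y+\Y_0=\rho^*\Big(K_\X+\X_0+\frac{m-1}m\D\Big).
$$
Hence $A_{P'}(\Y)>0$ unless $P'$ is a component of $\Y_0$. Every $\theta\in E_1(\Y)$ has $w_{P'}(\theta)\ge A_{P'}(\Y)$ by \eqref{weight}. Now apply Lemma \ref{crit}.
\end{proof}

Theorem \ref{lt} is the case $V=E_m$ of the following proposition, combined with Lemma \ref{fill}.

\begin{proposition}\label{free}
Suppose that $mK_\X$ is free and generated by $V$. Then $g(V)$ is incomplete if and only if $\X_0$ is log terminal.
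\end{proposition}

\begin{proof}
Here $F=m\Gamma$ and $D=\mu^*\D$. For any rational $c$ with $0\le c<1$,
$$
\mu^*(K_\X+\X_0+c\D)=K_\W+(\W_0-\Gamma)+cD .
$$
So $(\X,\X_0+c\D)$ is plt if exactly one component of $\W_0$ is not in $\Gamma$.

If $g(V)$ is incomplete, apply Lemma \ref{test}(2) with $i=m-1$ and $\eta=\sigma$, so that $G=D+\Gamma$. Taking $c=0$, we see that $\X_0$ is log terminal. Conversely, if $\X_0$ is log terminal, then by Lemma \ref{fill} its proper transform is the only component not in $\Gamma$. Take $c=(m-1)/m$ and apply Lemma \ref{suff}.
\end{proof}

\section{Incomplete Points without Canonical Fillings}

We use the well-known $\mathbb{Q}$-Gorenstein smoothing of the singularity $\frac14(1,1)$; see \cite{ksb}.

\begin{proof} (of Theorem \ref{counter}.)
Let $x_0,x_1,x_2,u$ be the coordinates on $\mathbb{P}(1,1,1,2)$. Take a non-degenerate quadratic form $q(x)$ and a general sextic $f(x)$, and let
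$$
\mathscr{S}=\{tu^3+u^2q(x)+f(x)=0\}\subset\mathbb{P}(1,1,1,2)\times\Delta .
$$
By Bertini's theorem $\mathscr{S}_0$ is smooth away from the vertex $o=(0:0:0:1)$. Near $o$ we have $\mathscr{S}\cong\mathbb{C}^3/\pm1$ and $t=-q(x)-f(x)$. So the nearby fibers are smooth. Also $K_{\mathscr{S}}=\mathscr{O}(1)$ is ample.

Let $\X=\mathscr{S}\times B$, where $B$ is a product of $n-2$ curves of genus two. Blow up $o\times B$ to get $\mu:\W\to\X$, with exceptional divisor $Q=\mathbb{P}^2\times B$. Then $\W_0=\tilde X+Q$, and the two components are smooth and meet transversally along $\{q=0\}\times B$. Thus $\W$ is semi-stable, and $\Gamma=\frac12Q$. Therefore $\X$ is a minimal model with $A_Q=\frac12$. By Lemma \ref{fill} there is no canonical filling.

Let $m\ge1$. The sections $x_l^m$ generate $mK_{\mathscr{S}}$ away from $o$. If $m$ is even, $u^{m/2}$ generates it at $o$. If $m$ is odd, the divisors of the three sections $u^{(m-1)/2}x_l$ pull back with multiplicity $\frac12$ along the exceptional $\mathbb{P}^2$, and their proper transforms cut out the three coordinate lines. Since $K_B$ is free, it follows that $E_m$ is admissible and $\W$ is adapted to it. For general $\sigma$ we have $\mu^*\D=D+\epsilon Q$ with $\epsilon\in\{0,\frac12\}$. With $c=(m-1)/m$,
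$$
\mu^*(K_\X+\X_0+c\D)=K_\W+\tilde X+cD+\Big(\frac12+c\epsilon\Big)Q .
$$
The last two coefficients are less than $1$. So the pair is plt, and $g(E_m)$ is incomplete by Lemma \ref{suff}.
\end{proof}

\begin{remark}\label{enriques}
Take a general pencil of $(2,2,2)$ surfaces in $(\mathbb{P}^1)^3$, with equations invariant under $(x,y,z)\mapsto(-x,-y,-z)$, whose central member passes through the origin. The quotient is a degeneration of Enriques surfaces of classical type \cite{morrison}. It has $2K_\X\sim0$, and its only singular point is the one above. So it has a log terminal filling but no canonical one. Here $g_m$ is defined only for even $m$, and then $\D=0$ is the only choice. All these metrics are incomplete by Proposition \ref{free}. Thus no choice of divisors can prove the conjecture for all families with semi-ample canonical bundle.
\end{remark}

\section{The Case of Non-vanishing Pluri-genera}

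When $\X_0$ is not canonical, it may happen that $E'_k\subset tE_k$. The metric does not see a power of $t$, so we must show that base points remain after it is removed.

\begin{lemma}\label{prime}
Assume that $\X_0$ is log terminal and $aK_\X$ is free. Let $b\ge1$ satisfy $b\equiv1\pmod a$ and $E_b\ne0$, and let $k$ be a multiple of $2ab$. Put $c=w_{\X_0}(E'_k)$. If $\X_0$ is canonical, then $E'_k=E_k$. If not, then $t^{-c}E'_k\subset E_k$ does not generate $kK_\X$.
\end{lemma}

\begin{proof}
If $\X_0$ is canonical, then $w_P(E_k)\ge kA_P\ge k$ for all $P\ne\X_0$ by Lemma \ref{fill}. So $E'_k=E_k$.

Suppose that $\X_0$ is not canonical and that $t^{-c}E'_k$ generates $kK_\X$. Then
\begin{equation}\label{ineq}
c\nu_P+kA_P=w_P(E'_k)\ge k\qquad\text{whenever }\nu_P\ge2 .
\end{equation}
Take a semi-stable model $\mu:\W\to\X$ over the given base, and let $\tilde X$ be the proper transform of $\X_0$. By adjunction,
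$$
K_{\tilde X}=\mu^*K_{\X_0}+\sum\nolimits_{W_j\ne\tilde X}(A_{W_j}-1)W_j|_{\tilde X}.
$$
So some $W_j\ne\tilde X$ meeting $\tilde X$ has $A_{W_j}<1$, hence $A_{W_j}\le1-1/a$. Blowing up a component of $W_j\cap\tilde X$ gives a divisor $P$ with $\nu_P=2$ and $A_P=A_{W_j}$. Then \eqref{ineq} gives $c\ge k/2a\ge b$. Equivalently, $c-1\ge c(b-1)/b$.

Choose $\xi\in E_b$ with $w_{\X_0}(\xi)=0$. For $P\ne\X_0$ we have $w_P(\xi)\ge bA_P>(b-1)A_P$. Both $w_P(\xi)$ and $(b-1)A_P$ are integers, so $w_P(\xi)\ge(b-1)A_P+1$. If $\nu_P\ge2$, it follows from \eqref{ineq} that
$$
w_P\big(t^{c-1}\xi^{k/b}\big)\ge\frac{b-1}b(c\nu_P+kA_P)+\frac kb\ge k .
$$
Thus $t^{c-1}\xi^{k/b}\in E'_k$, contrary to the definition of $c$.
\end{proof}

Since $t^kE_k\subset E'_k$, the module $E'_k$ is admissible whenever $E_k$ is.

\begin{proof} (of Theorem \ref{can}.)
Choose $a$ with $aK_\X$ free. By assumption there is $b\equiv1\pmod a$ with $E_b\ne0$. Let $k$ be a multiple of $2ab$. If there is a canonical filling, then $E'_k=E_k$, and all the metrics are incomplete by Proposition \ref{free}.

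Conversely, assume that they are all incomplete. The case $q=0$ shows that $\X_0$ is log terminal. Suppose that it is not canonical. Let $V'=t^{-c}E'_k$ be as in Lemma \ref{prime}, and let $\W$ be adapted to $V'$. Write its fixed part as $k\Gamma+F'$. Then $F'\ge0$ does not contain the proper transform $\tilde X$ of $\X_0$, the divisor $-F'$ is $\mu$-nef, and $F'\ne0$ by the lemma. Every component other than $\tilde X$ occurs in $\Gamma$. So there is a largest number $\lambda$ with
$$
\Gamma'=\Gamma-\lambda F'\ge0,
$$
and it is positive and rational. At least two components of $\W_0$ are not in $\Gamma'$.

Choose $i>\lambda k$ with $a\mid i+1$. Choose positive integers $p,q$ with $q/(p+q)=\lambda k/i$, so large that $m=(p+q)k>i$. The model $\W$ is adapted to $(E_k)^p(V')^q$, with fixed part $F=m\Gamma+qF'$. Since $(i+1)K_\X$ is free, a general $\eta\in E_{i+1}$ has $\dv_\W\eta=H+(i+1)\Gamma$, where $H$ contains no stratum. As $iq/m=\lambda$, we get
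$$
\dv_\W\eta-\frac imF=H+\Gamma' .
$$
The divisor $\Gamma'-K_\W=-\mu^*K_\X-\lambda F'$ is $\mu$-nef. This contradicts Lemma \ref{test}(2).
\end{proof}

\section{The Case of General Type}

In this section $\X_t$ is of general type. We now know nothing in advance about the base locus on $\X_0$. The main step is to cut down to curves and use the residue theorem.

\begin{proposition}\label{irred}
Let $V\subset E_d$ be admissible and let $dK_\W=M+F$ on an adapted model. If $g(V^{n+1})$ is incomplete, then exactly one component $W_j$ of $\W_0$ has $M^n\cdot W_j>0$.
\end{proposition}

\begin{proof}
There is at least one, since $M^n\cdot\W_0>0$. The model $\W$ is adapted to $V^{n+1}$, with $m=(n+1)d$ and fixed part $(n+1)F$. Lemma \ref{test}(1) with $i=nd$ shows that every section of
$$
(nd+1)K_\W-nF=K_\W+nM
$$
vanishes on the double locus of $\W_0$.

Choose general $H_1,\dots,H_n\in|M|$, so that $\W_0+\sum H_l$ has simple normal crossings. Put $\W^0=\W$ and $\W^l=H_1\cap\dots\cap H_l$. For $l\le n-1$ this is a semi-stable family on which $M$ is relatively nef and big. Its fibers are connected, because a nef and big divisor on a projective manifold of dimension $\ge2$ is connected. By Kawamata-Viehweg vanishing,
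$$
H^1(\W^l,K_{\W^l}+rM)=0\qquad(r\ge1).
$$
Let $C$ be the central fiber of $\W^{n-1}$. It is a connected nodal curve whose nodes lie on the double locus. By adjunction and the vanishing above, restricting one step at a time gives a surjection
$$
H^0(\W,K_\W+nM)\longrightarrow H^0\big(C,\omega_C(H_n)\big).
$$

Suppose that two components of $\W_0$ have $M^n\cdot W_j>0$. Then $H_n\cap C$ contains smooth points $x_1,x_2$ lying on different components of $C$. As $C$ is connected, there is a section of $\omega_C(x_1+x_2)$ with residues $1$ and $-1$ at these points. By the residue theorem on the component through $x_1$, it has a non-zero residue at some node. Since $H_n$ avoids the nodes, we obtain a section of $\omega_C(H_n)$ which does not vanish at that node. Its lift to $\W$ gives a contradiction.
\end{proof}

\begin{proof} (of Theorem \ref{gt}.)
First we note the following fact. Let $\X$ be a minimal model with $K_\X$ Cartier and $aK_\X$ free. Then $bK_\X$ is free. Indeed, by the base point free theorem $K_\X$ is the pull-back of the ample Cartier canonical divisor $K$ of the relative canonical model. On that model $aK$ is ample and free, the fibers have dimension $n$, and $H^i(K+(n+1-i)aK)=0$ for $1\le i\le n$ by Kawamata-Viehweg vanishing. So $bK=K+(n+1)aK$ is free by Castelnuovo-Mumford regularity. The same argument on $\X_t$ shows that $E_b$ is always admissible. Thus the three metrics are defined.

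Let $V$ be $E_aE_k$, $E_aE_kE'_k$ or $E_aE_b$ according to the case, and let $d$ be its degree. Suppose that a filling as in the statement exists. It is a minimal model. By Lemma \ref{lattice}, together with Lemma \ref{prime} in case (2) and the fact above in case (3), $V$ generates $dK_\X$. So $g(V^{n+1})$ is incomplete by Proposition \ref{free}.

Conversely, assume that $g(V^{n+1})$ is incomplete.

\smallskip
{\it Step 1: a family with irreducible central fiber.}
After a base change, take $\W$ adapted to every factor of $V$. Let $\phi:\W\to\Z$ be the birational contraction onto a normal family defined by $M$. By Proposition \ref{irred}, $\Z_0$ is reduced and irreducible.

Let $U\subset E_l$ be a factor of $V$. The moving parts of the factors are free and their sum is $M$. Hence the morphism defined by $U$ factors through $\Z$. The fixed part of $U$ pushes forward to $c(U)\Z_0$, where $c(U)=w_{\Z_0}(U)$. Therefore $lK_\Z$ is Cartier and is generated by $t^{-c(U)}U$. Moreover $K_\Z$ is ample, since $\phi^*(dK_\Z)\sim M$. By \eqref{weight},
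\begin{equation}\label{factor}
w_P(U)=lA_P(\Z)+c(U)\nu_P\qquad\text{for all }P.
\end{equation}
Put $\gamma=-\min_jA_{W_j}(\Z)$. Then $\gamma\ge0$, because $\Z_0$ is one of the $W_j$. Not every element of $E_l=H^0(\W,lK_\W)$ is divisible by $t$, so $\min_jw_{W_j}(E_l)=0$. Hence
\begin{equation}\label{gamma}
c(E_l)=l\gamma\qquad\text{for each factor $E_l$ of $V$.}
\end{equation}

\smallskip
{\it Step 2: $\gamma=0$.}
The module $t^{-a\gamma}E_a$ defines a finite map on $\Z_0$. So we can choose $\eta_0,\dots,\eta_n\in E_a$, each of weight $a\gamma$ along $\Z_0$, such that the functions $f_r=\eta_r/\eta_0$ for $1\le r\le n$ are algebraically independent on $\Z_0$. Consider their Jacobian
$$
J=\eta_0\cdots\eta_n\,\tau,\qquad \tau=\frac{df_1}{f_1}\wedge\dots\wedge\frac{df_n}{f_n}.
$$
It is a relative $b$-canonical form. In a local trivialization it equals
$$
\sum\nolimits_r(-1)^r\eta_r\,d\eta_0\wedge\dots\wedge\widehat{d\eta_r}\wedge\dots\wedge d\eta_n,
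$$
so it is holomorphic on $\X^\times$. The form $\tau\wedge dt/t$ has at most a simple pole along any divisor, and its residue along $\Z_0$ is not zero. Thus $w_P(\tau)\ge0$ for all $P$, and $w_{\Z_0}(\tau)=0$. Therefore
$$
J\in E_b,\qquad w_{\Z_0}(J)=(n+1)a\gamma=(b-1)\gamma .
$$
Apply \eqref{gamma} to $J\in E_b$ in case (3), and to $J^{2a}\in E_k$ in the other cases. We get $b\gamma\le(b-1)\gamma$, so $\gamma=0$.

\smallskip
{\it Step 3: comparison with $\X$.}
Choose $r$ with $rK_\X$ free. Elements of $E_r$ have effective divisors on $\W$, hence on $\Z$. So $rA_P=w_P(E_r)\ge rA_P(\Z)$. On the other hand, $aA_P(\Z)=w_P(E_a)\ge aA_P$ by \eqref{factor} and Step 2. Hence $A_P(\Z)=A_P$, and \eqref{factor} becomes
$$
w_P(E_l)=lA_P,\qquad w_P(E'_k)=kA_P+c\nu_P
$$
for the factors which occur in $V$, with $c$ a constant. By \eqref{pull} these identities descend to the original base. There $c$ is an integer, as one sees by taking for $P$ a component of $\X_0$.

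By Lemma \ref{lattice}(2), $lK_\X$ is free for each factor $E_l$, and in case (2) the module $t^{-c}E'_k$ generates $kK_\X$. In particular $aK_\X$ is free and, up to a power of $t$, $V$ generates $dK_\X$. By Proposition \ref{free}, $\X_0$ is log terminal. This proves (1). In case (2), $\X_0$ is canonical by Lemma \ref{prime}. In case (3), $K_\X=bK_\X-(n+1)aK_\X$ is Cartier, so the log terminal variety $\X_0$ is Gorenstein canonical.
\end{proof}

\begin{proof} (of Corollary \ref{uniform}.)
We use the Angehrn-Siu theorem in the form \cite[5.8]{kollar}. It implies that, on a projective $n$-fold with canonical singularities and ample Cartier canonical divisor, $aK$ is free whenever $a-1>\binom{n+1}2$. By passing to the canonical model, the same holds when $K$ is Cartier, nef and big. So $aK_{\X_t}$ is free and Theorem \ref{gt}(3) applies.

If a filling $\X'$ is Gorenstein canonical with nef canonical divisor, then $aK_{\X'_0}$ is free for the same reason. Its sections lift to $\X'$ by Kawamata-Viehweg vanishing, so $aK_{\X'}$ is free. This proves the first equivalence.

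For the second, by Lemma \ref{fill} it is enough to show that a canonical $\X_0$ is Gorenstein when $n\le3$. This is clear for $n\le2$. Let $n=3$. The sheaf $\mathscr{O}_\X(2K_\X)$ is Cohen-Macaulay \cite[5.25]{km}, so it restricts to $\mathscr{O}_{\X_0}(2K_{\X_0})$. Hence $\chi(2K)$, $\chi(\mathscr{O})$ and $K^3$ take the same values on $\X_0$ and $\X_t$. Reid's formula \cite[\S10]{reid} for canonical threefolds reads
$$
\chi(2K)=\frac12K^3-3\chi(\mathscr{O})+\sum\nolimits_j\frac{b_j(r_j-b_j)}{2r_j},\qquad0<b_j<r_j .
$$
The sum runs over the basket of a crepant terminal modification $X'\to\X_0$, and it is empty exactly when $K_{X'}$ is Cartier. Comparison with the smooth fibers shows that it is empty. By the relative base point free theorem, $K_{\X_0}$ is Cartier.
\end{proof}

\section{Remarks on the Choice of $\D$ and $m$}

Incompleteness for an unspecified $\D$ does not give a canonical filling, even for curves. Let smooth plane quartics degenerate to a quartic with one cusp, and cut out $\D$ by a general plane curve of degree $m$. The cyclic covers degenerate to an irreducible curve whose only singularities are cusps. Their monodromy is finite, so $g_m$ is incomplete for every $m$. Yet the stable limit of the quartics has an elliptic tail. By Theorem \ref{lt}, $g(E_m)$ is complete for this family when $m\ge2$.

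The last assertion of Corollary \ref{uniform} fails for $n=4$. Consider the family $tu^4+u^3q(x)+f(x)=0$ in $\mathbb{P}(1,1,1,1,1,2)$, with $f$ a general octic. The computation of \S4 gives a minimal model with $A_Q=\frac32$. Its central fiber is canonical of index two, so the metric in Theorem \ref{gt}(3) is complete. This filling is detected by Theorem \ref{gt}(2) with $a=2$.

In general, Theorem \ref{gt}(2) shows that a family of general type has a canonical filling if and only if the metric there is incomplete for some $a$. It is then incomplete for all multiples of $a$. Such an $a$ must be a multiple of the index of $\X_0$. We do not know whether, for $n\ge4$, some other choice of $\D$ detects all canonical fillings with $m$ depending only on $n$.

\begin{thebibliography}{99}

\bibitem{kawamata} Y.~Kawamata, {\it Deformations of canonical singularities}, J. Amer. Math. Soc. {\bf 12} (1999), 85--92.

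\bibitem{kkms} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, {\it Toroidal Embeddings I}, Lecture Notes in Math. {\bf 339}, Springer, 1973.

\bibitem{kl} M.~Kerr and R.~Laza, {\it Hodge theory of degenerations, (I): Consequences of the decomposition theorem}, arXiv:1901.01896.

\bibitem{kollar} J.~Koll\'ar, {\it Singularities of pairs}, Algebraic Geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. {\bf 62}, Part 1, 221--287.

\bibitem{km} J.~Koll\'ar and S.~Mori, {\it Birational Geometry of Algebraic Varieties}, Cambridge Univ. Press, 1998.

\bibitem{knx} J.~Koll\'ar, J.~Nicaise and C.~Xu, {\it Semi-stable extensions over 1-dimensional bases}, Acta Math. Sin. (Engl. Ser.) {\bf 34} (2018), 103--113.

\bibitem{ksb} J.~Koll\'ar and N.~Shepherd-Barron, {\it Threefolds and deformations of surface singularities}, Invent. Math. {\bf 91} (1988), 299--338.

\bibitem{lee} T.-J.~Lee, {\it A Hodge theoretic criterion for finite Weil-Petersson degenerations over a higher dimensional base}, arXiv:1604.06914.

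\bibitem{monnee} J.~Monnee, {\it No shortcuts to infinity: Weil-Petersson distance in Calabi-Yau complex structure moduli space}, arXiv:2610.00470.

\bibitem{morrison} D.~Morrison, {\it Semistable degenerations of Enriques' and hyperelliptic surfaces}, Duke Math. J. {\bf 48} (1981), 197--249.

\bibitem{mn} M.~Musta\c{t}\u{a} and J.~Nicaise, {\it Weight functions on non-Archimedean analytic spaces and the Kontsevich-Soibelman skeleton}, Algebr. Geom. {\bf 2} (2015), 365--404.

\bibitem{nakayama} N.~Nakayama, {\it Zariski-decomposition and Abundance}, MSJ Memoirs {\bf 14}, 2004.

\bibitem{reid} M.~Reid, {\it Young person's guide to canonical singularities}, Algebraic Geometry, Bowdoin 1985, Proc. Sympos. Pure Math. {\bf 46}, Part 1, 345--414.

\bibitem{steenbrink} J.~Steenbrink, {\it Mixed Hodge structure on the vanishing cohomology}, Real and Complex Singularities, Sijthoff and Noordhoff, 1977, 525--563.

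\bibitem{tak1} S.~Takayama, {\it On moderate degenerations of polarized Ricci-flat K\"ahler manifolds}, J. Math. Sci. Univ. Tokyo {\bf 22} (2015), 469--489.

\bibitem{tak2} S.~Takayama, {\it A filling-in problem and moderate degenerations of minimal algebraic varieties}, Algebr. Geom. {\bf 6} (2019), 26--49.

\bibitem{tosatti} V.~Tosatti, {\it Families of Calabi-Yau manifolds and canonical singularities}, Int. Math. Res. Not. (2015), 10586--10594.

\bibitem{wang} C.-L.~Wang, {\it Quasi-Hodge metrics and canonical singularities}, Math. Res. Lett. {\bf 10} (2003), 57--70; arXiv:math/0211456.

\end{thebibliography}

\end{document}
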